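\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fm{\mathfrak{m}}
\newcommand\sE{\mathsf{E}}
\newcommand\Capa{\mathrm{Cap}_\Omega}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Complete ramification of Dirichlet eigenvalues by a spherical hole:\\ a characterization of the three-dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We remove a ball from a bounded domain of $\R^3$ with connected real-analytic boundary. Unless the domain is itself a ball, we prove that for almost every choice of the center the hole splits each multiple Dirichlet eigenvalue into simple branches, and makes the whole spectrum simple for all but countably many radii. This answers, for these domains, a question of Abatangelo, Grossi and Li.

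The main step is to show that a multiplicity which persists while the hole moves inside the domain survives when the hole is pushed through the boundary. The hole can then be deformed into a thin elongated cap, which shifts the branches by amounts of different orders of magnitude.

\section{Introduction}

This paper is concerned with the effect of one spherical hole on the multiplicities of Dirichlet eigenvalues. Let $\Omega$ be a bounded connected open subset of $\R^3$. We consider the problem
\begin{equation}\label{eq:eige}
\begin{cases}-\Delta u=\lambda u&\text{in }\Omega\,,\\ u=0&\text{on }\partial\Omega\,,\end{cases}
\end{equation}
and we denote by $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ its eigenvalues, counted with multiplicity. We write $B(P,\eps)$ for the \emph{closed} ball of center $P$ and radius $\eps$.

Micheletti \cite{Mi} and Uhlenbeck \cite{Uh} proved that the spectrum becomes simple after a generic deformation of the boundary. Their arguments use an infinite-dimensional space of perturbations. Families with finitely many parameters are harder to treat. Hillairet and Judge proved generic simplicity for polygons, triangles and ellipses \cite{HJ1,HJ2,HJ3}, by following analytic eigenvalue branches up to a degenerate configuration.

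The study of small holes goes back, among others, to Rauch and Taylor \cite{RT}, Ozawa \cite{Oz}, Flucher \cite{Fl} and Courtois \cite{Co}. Abatangelo, Felli, Hillairet and L\'ena \cite{AFHL} expressed the shift of a simple eigenvalue through the $u$-capacity of the hole. Abatangelo, L\'ena and Musolino \cite{ALM1,ALM2,ALM3} found the leading term of every branch issuing from a multiple eigenvalue. The branches are grouped according to the orders of vanishing of the eigenfunctions at the hole. Two branches of the same group may have the same leading coefficient, and the expansion then does not decide whether they split. For the Neumann problem, Felli, Liverani and Ognibene \cite{FLO} proved that a generically placed spherical hole lowers the multiplicity.

Abatangelo, Grossi and Li \cite{AGL} recently asked whether small displacements of a spherical hole make all Dirichlet eigenvalues simple. They observed that this fails when $\Omega$ is a ball of $\R^3$, and they raised the problem of finding the domains for which it holds. We prove that, among domains with connected analytic boundary, their counterexample is the only one.

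\begin{theorem}\label{t:main}
Let $\Omega\subseteq\R^3$ be a bounded domain with connected real-analytic boundary. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is not a ball.
\item[(ii)] There exists a ball $B(P,\eps)\subseteq\Omega$ such that all eigenvalues of $\Omega\setminus B(P,\eps)$ are simple.
\item[(iii)] For almost every $P\in\Omega$, all eigenvalues of $\Omega\setminus B(P,\eps)$ are simple for every $\eps\in\,]0,\mathrm{dist}(P,\partial\Omega)[$ outside a countable set.
\end{enumerate}
\end{theorem}

By Fubini's Theorem, (iii) implies that, for almost every fixed radius, almost every admissible center gives a simple spectrum.

\subsection{Functional setting and basic problem}

We fix an eigenvalue $\lambda_N=\lambda_N(\Omega)=\dots=\lambda_{N+m-1}(\Omega)$ of multiplicity $m$, with eigenspace $E(\lambda_N)$. A \emph{hole} is a compact set $K\subseteq\R^3$, which is allowed to meet $\partial\Omega$. We set
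\[
\cD(K)\equiv\prod_{N\le i<j\le N+m-1}\big(\lambda_j(\Omega\setminus K)-\lambda_i(\Omega\setminus K)\big)^2 .
\]
Thus $K$ splits $\lambda_N$ completely if and only if $\cD(K)\ne0$. As in \cite{AFHL}, the $u$-capacity of $K$ is
\[
\Capa(K,u)\equiv\inf\Big\{\int_\Omega|\nabla v|^2\,dx\colon v\in H^1_0(\Omega),\ v-u\in H^1_0(\Omega\setminus K)\Big\}.
\]

Our assumptions concern a single point $p\in\partial\Omega$. The rest of the boundary is arbitrary.
\begin{itemize}
\item[(A1)] In suitable orthonormal coordinates $(y,z)\in\R^2\times\R$ centered at $p$, the set $\Omega$ coincides near $p$ with $\{z>f(y)\}$, where $f$ is real-analytic and $f(y)=\frac12(\kappa_1y_1^2+\kappa_2y_2^2)+O(|y|^3)$.
\item[(A2)] $\kappa_1<\kappa_2$.
\end{itemize}
They can be satisfied as soon as $\partial\Omega$ has an analytic piece which is not contained in a sphere or in a plane. Theorem \ref{t:main} is a consequence of the following result.

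\begin{theorem}\label{t:split}
Let $\Omega\subseteq\R^3$ be a bounded connected open set satisfying (A1) and (A2).
\begin{enumerate}
\item[(i)] For each eigenvalue $\lambda_N$ there exists a set $\mathcal Z_N\subseteq\Omega$, which is the zero set of a non-trivial real-analytic function, with the following property. If $P\in\Omega\setminus\mathcal Z_N$, then
\[
\lambda_N(\Omega\setminus B(P,\eps))<\dots<\lambda_{N+m-1}(\Omega\setminus B(P,\eps))
\]
for all sufficiently small $\eps>0$.
\item[(ii)] If $P\in\Omega$ belongs to none of the sets $\mathcal Z_N$, then the spectrum of $\Omega\setminus B(P,\eps)$ is simple for all but countably many $\eps\in\,]0,\mathrm{dist}(P,\partial\Omega)[$.
\end{enumerate}
\end{theorem}

\begin{rem}
Connectedness of $\partial\Omega$ cannot be dropped from Theorem \ref{t:main}, since a concentric spherical shell with a spherical hole has an axis of symmetry. The statement also fails in dimension at least four. There, an ellipsoid with three equal axes remains invariant under a circle of rotations after any ball is removed. We do not treat boundaries which are merely smooth, nor those made only of planar and spherical pieces.
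\end{rem}

\subsection{Passage through the boundary}

We do not try to separate the branches by computing terms of their expansions. We use instead the fact that an identity $\cD=0$ propagates along analytic families of holes. Inside $\Omega$ a small ball remains round. A ball which has almost left $\Omega$, on the contrary, cuts off a cap whose base is nearly an ellipse, and the shape of this ellipse depends on $\kappa_1$ and $\kappa_2$.

The obstacle is the position in which the ball touches $\partial\Omega$. There the topology of the perforated domain changes and analytic perturbation theory does not apply. Our main tool shows that the identity nevertheless carries over. Given $r>0$, we set
\[
B_g\equiv B\big((0,0,r+g),r\big).
\]
For small $r$ and small $|g|$, this ball is contained in $\Omega$ when $g>0$ and crosses $\partial\Omega$ when $g<0$.

\begin{theorem}\label{t:contact}
Assume (A1), and let $r>0$ be small enough. If $\cD(B_g)=0$ for all small $g>0$, then $\cD(B_g)=0$ for all $g<0$ close to $0$.
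\end{theorem}

The proof combines three classical techniques: complex scaling \cite{AC}, Agmon estimates \cite{Ag}, and a uniqueness argument of Phragm\'en--Lindel\"of type \cite[Chapter V]{Ti}. We are not aware of an earlier statement of this kind.

To describe the caps, let $b_k(y)\equiv k|y|^2/(1+\sqrt{1-k^2|y|^2})$, whose graph is part of a sphere of curvature $k$ (a plane if $k=0$). For $k>-\kappa_1$ and small $s>0$, we denote by $K_{k,s}$ the component of $\{f(y)\le z\le s-b_k(y)\}$ which contains $p$.

\begin{prop}\label{p:caps}
Assume (A1) and (A2). If $k+\kappa_1>0$ is small enough, then $\cD(K_{k,s})\ne0$ for all sufficiently small $s>0$.
\end{prop}

Section \ref{s:pert} collects standard facts from perturbation theory. Sections \ref{s:gap} and \ref{s:contact} contain the proof of Theorem \ref{t:contact}, and Section \ref{s:caps} that of Proposition \ref{p:caps}. The main theorems are deduced in Section \ref{s:proofs}.

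\section{Perturbation of eigenvalues}\label{s:pert}

Let $\mathcal C\subseteq\C$ be the circle centered at $\lambda_N$ whose radius is half the distance from $\lambda_N$ to the other eigenvalues. The following lemma is a two-sided variant of the capacitary estimates in \cite{Co,ALM1,ALM3}. We prove it in Appendix \ref{a:cap}.

\begin{lem}\label{l:cap}
There exists $r_0>0$ such that, if $\operatorname{diam}K\le r_0$, then $\lambda_j(\Omega\setminus K)$ lies inside $\mathcal C$ for $N\le j\le N+m-1$ and outside $\mathcal C$ otherwise. Moreover,
\[
\tfrac12\mu_i\le\lambda_{N+i-1}(\Omega\setminus K)-\lambda_N\le2\mu_i\qquad(1\le i\le m),
\]
where $\mu_1\le\dots\le\mu_m$ are the eigenvalues of the quadratic form $\Capa(K,\cdot)$ on $E(\lambda_N)$ with respect to the $L^2$ scalar product.
\end{lem}

For such a hole, $\cD(K)$ can be read from the resolvent $R_K(\zeta)\equiv(-\Delta-\zeta)^{-1}$ of $\Omega\setminus K$. Given real functions $F_1,\dots,F_m\in L^2(\Omega)$, we define the matrices
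\begin{equation}\label{eq:C}
C_l\equiv\Big[-\frac1{2\pi i}\oint_{\mathcal C}\zeta^l\int_{\Omega\setminus K}\big(R_K(\zeta)F_j\big)F_{j'}\,dx\,d\zeta\Big]_{j,j'}\qquad(l=0,1).
\end{equation}
Then $C_l=T^{\mathsf T}\Lambda^lT$, where $\Lambda$ is the diagonal matrix of the $m$ perturbed eigenvalues and $T$ is the matrix of scalar products of the corresponding orthonormal eigenfunctions with the $F_j$. If $C_0$ is invertible, then $C_0^{-1}C_1$ is similar to $\Lambda$, and therefore
\begin{equation}\label{eq:disc}
\cD(K)=\operatorname{disc}(C_0^{-1}C_1).
\end{equation}
Here $\operatorname{disc}$ is the discriminant of the characteristic polynomial, a polynomial in the entries of the matrix.

We call a family of holes $\{K_t\}$, indexed by an open interval, \emph{regular} if
\[
K_t\cap\overline\Omega=\{x\in U\cap\overline\Omega\colon\Theta(t,x)\le0\},
\]
where $U$ is open, $\Theta$ is real-analytic, and the following conditions hold. Locally in $t$, these sets stay in a compact subset of $U$. The gradient $\nabla_x\Theta$ does not vanish on $\{\Theta=0\}\cap\overline\Omega$. Finally, either $U\subseteq\Omega$, or $U$ lies in the neighborhood of (A1) and the surfaces $\{\Theta(t,\cdot)=0\}$ meet $\partial\Omega$ transversally. The next two lemmas are proved in Appendix \ref{a:an}.

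\begin{lem}\label{l:reg}
Let $\{K_t\}$ be regular. For $t$ near $t_0$, the eigenvalues of $\Omega\setminus K_t$ close to a given eigenvalue of $\Omega\setminus K_{t_0}$ are the values of finitely many real-analytic functions of $t$, counted with multiplicity. In particular, $\cD(K_t)$ is real-analytic if $\operatorname{diam}K_t\le r_0$ for all $t$.
\end{lem}

\begin{lem}\label{l:series}
There exist real-analytic functions $\cD_n$ on $\Omega$ such that $\cD(B(P,\eps))=\sum_{n\ge0}\cD_n(P)\eps^n$ for each $P\in\Omega$ and all sufficiently small $\eps>0$.
\end{lem}

\section{The Dirichlet-to-Neumann form of a thin gap}\label{s:gap}

In this section and in the next one we assume (A1) and fix a small radius $r$. After a dilation we may suppose that $r=1/2$. The rescaled curvatures, still denoted by $\kappa_1,\kappa_2$, are then as small as we wish. The lower half of $\partial B_g$ is the graph of $g+b_2$. We set
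\[
H\equiv\operatorname{diag}(1-\kappa_1/2,\,1-\kappa_2/2),\qquad Q(w)\equiv w\cdot Hw ,
\]
so that $H$ is close to $I$. The dot always denotes the \emph{bilinear} product, also on $\C^n$.

By the analytic Morse Lemma, there is a real-analytic change of variables $y=Y(w)$, with $Y(0)=0$ and $DY(0)=I$, such that $(b_2-f)(Y(w))=Q(w)$. Given a small $\delta>0$, we call \emph{gap} the part of $\Omega\setminus B_g$ parametrized by
\[
(w,Z)\mapsto\big(Y(w),\,f(Y(w))+Zh\big),\qquad h\equiv g+Q(w)>0,\quad Q(w)<\delta^2,\quad 0<Z<1 .
\]
In these coordinates $\partial_z=h^{-1}\partial_Z$ and $\nabla_y=DY^{-\mathsf T}\big(\nabla_w-(\nabla(f\circ Y)+Z\nabla Q)\,h^{-1}\partial_Z\big)$. Hence the integral of $\nabla u\cdot\nabla v-\zeta uv$ over the gap equals
\begin{equation}\label{eq:realform}
\int\big(\mathbf Du\cdot\mathcal A(w,Z)\mathbf Dv-\zeta J(w)uv\big)\,h\,dw\,dZ,\qquad\mathbf Du\equiv(\nabla_wu,\,h^{-1}\partial_Zu).
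\end{equation}
Here $J=\det DY$, and $\mathcal A$ is a symmetric matrix with $\mathcal A=I+O(|w|)$. Both are independent of $g$ and extend holomorphically to $\{w\in\C^2\colon|w|<4\delta\}$.

We take $\zeta\in\mathcal C$, and all estimates are uniform in $\zeta$. We write $\ell\equiv|g|^{1/2}$ and always assume $\ell\le\delta/8$.

\subsection{Our strategy: complex contours}

To give a meaning to \eqref{eq:realform} for complex $g$, we let $w$ run over a surface of $\C^2$. For $x\in\R^2$ we set $\varrho\equiv\sqrt{Q(x)}$.

\begin{defn}
A \emph{contour} for $g\in\C$ is a smooth map $\gamma\colon\Sigma\to\{w\in\C^2\colon|w|<4\delta\}$, with invertible Jacobian matrix $\Gamma$ and with $\gamma(x)=x$ for $\varrho\ge\delta/2$, such that $h\equiv g+Q\circ\gamma$ satisfies one of the following conditions.
\begin{itemize}
\item \emph{Open contour:} $\Sigma=\{\varrho\le\delta\}$ and $h$ does not vanish.
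\item \emph{Pinched contour:} $\Sigma=\{\varrho_0\le\varrho\le\delta\}$ with $\varrho_0>0$, and $h/(\varrho-\varrho_0)$ is smooth and does not vanish on $\Sigma$.
\end{itemize}
For $g=0$ we also use the identity map on $\Sigma=\{0<\varrho\le\delta\}$.
\end{defn}

We denote by $\fq$ the symmetric bilinear form obtained from \eqref{eq:realform} by substituting $w=\gamma(x)$, $\nabla_w=\Gamma^{-\mathsf T}\nabla_x$ and $dw=\det\Gamma\,dx$. We set
\[
\sE(u)\equiv\int_0^1\big(|h|\,|\nabla_xu|^2+|h|^{-1}|\partial_Zu|^2\big)\,dZ .
\]
Let $\mathcal V$ be the completion, for the norm $(\int_\Sigma\sE(u)\,dx)^{1/2}$, of the smooth functions on $\Sigma\times[0,1]$ which vanish near $Z=0$, near $Z=1$, and near the inner boundary of $\Sigma$ if there is one. The Poincar\'e inequality in $Z$ gives
\begin{equation}\label{eq:poinc}
|h|\int_0^1|u|^2\,dZ\le|h|^2\,\sE(u).
\end{equation}
The space $\mathcal T$ of traces on $\{\varrho=\delta\}$ does not depend on $\gamma$ or $g$. Every $\varphi\in\mathcal T$ has an extension supported in $\{\varrho>\delta/2\}$ with norm at most $C\|\varphi\|$. Let $\mathcal V_0\subseteq\mathcal V$ be the subspace of functions with zero trace.

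A contour is \emph{well-posed} if, for all $\zeta\in\mathcal C$, the form $\fq$ induces an isomorphism from $\mathcal V_0$ onto its dual. Each $\varphi\in\mathcal T$ is then the trace of a unique \emph{solution} $u$, that is, a function with $\fq(u,\cdot)=0$ on $\mathcal V_0$. We define the \emph{Dirichlet-to-Neumann form}
\[
\cN(\varphi,\varphi')\equiv\fq(u,v),\qquad\text{where $v\in\mathcal V$ has trace $\varphi'$}.
\]
We regard $\cN$ as an element of the Banach space $\mathcal B$ of continuous maps from $\mathcal C$ to the bounded bilinear forms on $\mathcal T$.

\begin{lem}\label{l:cauchy}
The form $\cN$ is constant along a smooth family $\{\gamma_t\}$ of well-posed contours with the same $g$ and the same $\Sigma$.
\end{lem}

\begin{proof}
Fix $t$ and write $\partial_t\gamma=\Gamma X$, where $X$ is a smooth complex vector field vanishing for $\varrho\ge\delta/2$. In the pinched case, $X\cdot\nabla h=\partial_th=0$ on the inner boundary, where $\nabla h$ is a non-zero complex multiple of the normal. Thus the real and imaginary parts of $X$ are tangent to $\partial\Sigma$.

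The coefficients of $\fq$ are holomorphic functions of $\gamma$, $\Gamma$ and $h$. Hence $\partial_t\cN=\mathcal L(X)$, where $\mathcal L$ is \emph{complex}-linear. If $X$ is real, it generates a flow of diffeomorphisms of $\Sigma$. Composing $\gamma_t$ with this flow is a real change of variables and leaves $\cN$ unchanged, so $\mathcal L(X)=0$. By linearity, $\mathcal L(X)=0$ for complex $X$ as well.
\end{proof}

To prove well-posedness we test against $\fm\bar u$, where the \emph{multiplier} $\fm$ is a Lipschitz function of $x$. For all the contours and multipliers used below, $|\gamma|/\varrho$, $\Gamma$, $\Gamma^{-1}$ and $\fm$ are uniformly bounded. By \eqref{eq:poinc},
\begin{equation}\label{eq:princ}
\Re\fq(u,\fm\bar u)\ge\int_\Sigma\Big(\Re\mathsf P_{\fm}(u)-C\big(\varrho+|h|^2+|h|\,|\nabla\fm|\big)\sE(u)\Big)dx,
\end{equation}
where
\[
\mathsf P_{\fm}(u)\equiv\fm\,h\det\Gamma\int_0^1\big(\nabla_xu\cdot(\Gamma^{\mathsf T}\Gamma)^{-1}\nabla_x\bar u+h^{-2}|\partial_Zu|^2\big)\,dZ .
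\]
We say that $\fm$ has \emph{margin} $\vartheta$ at a point if the integrand in \eqref{eq:princ} is at least $\vartheta\,\sE(u)$ there, for all $u$. We call a contour \emph{coercive} if some multiplier has a positive constant margin on all of $\Sigma$. In that case the operator defined by $\fq$ on $\mathcal V_0$ is bounded below. Since $\fq$ is symmetric, the contour is well-posed.

\subsection{Radial contours}

Let $a\in\,]0,1/2[$ be a small absolute constant, and let $L\equiv1/a$. A \emph{profile} is a smooth real function $\beta$ on an interval $[\varrho_0,\delta]$, with $\varrho_0\ge0$, which vanishes on $[\delta/2,\delta]$ and satisfies
\[
\varrho\,|\beta'(\varrho)|<a\,\theta(\varrho),\qquad\text{where }\theta\equiv\pi/2-|\beta| .
\]
The profiles on a given interval form a convex set containing $0$. Integrating the inequality, we obtain
\begin{equation}\label{eq:theta}
(\varrho/\varrho')^a\le\theta(\varrho)/\theta(\varrho')\le(\varrho'/\varrho)^a\quad\text{for }\varrho\le\varrho',\qquad\text{and so}\quad\theta(\varrho)\ge\varrho/\delta .
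\end{equation}
We call \emph{radial} the maps $\gamma(x)=e^{i\beta(\varrho)}x$. For them $h=g+e^{2i\beta}\varrho^2$.

\begin{lem}\label{l:radial}
If $a$ and then $\delta$ are chosen small enough, the multiplier $e^{-i\beta}$ of a radial map has margin $\theta/8$ in each of the following situations. In (b) and (c), $g=-\ell^2e^{2i\phi}$ with $|\phi|<\pi/2$.
\begin{enumerate}
\item[(a)] $\beta$ is constant on $[0,\ell]$, and either $g=0$ or $|\arg g|\le\theta/2$.
\item[(b)] $\beta(\ell)=\phi$ and $\varrho>\ell$.
\item[(c)] $0\le\beta\le\phi$ and $\varrho\ge L\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:star}
\Re(e^{-i\beta}h)\ge\tfrac14\theta\,|h| .
\end{equation}
In case (a), both terms of $e^{-i\beta}h=e^{-i\beta}g+e^{i\beta}\varrho^2$ have argument at most $\pi/2-\theta/2$ in absolute value, and $\sin(\theta/2)\ge\theta/4$.

In the other two cases we have
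\[
|\phi-\beta|\,\ell^2\le a\,\theta\,(\varrho^2-\ell^2).
\]
Indeed, in case (b), \eqref{eq:theta} gives $|\phi-\beta(\varrho)|\le\int_\ell^\varrho a\theta(s)s^{-1}ds\le\theta(\varrho)\big((\varrho/\ell)^a-1\big)$. In case (c), $\phi-\beta\le\theta$ and $a(L^2-1)\ge1$. It follows that
\begin{equation}\label{eq:hrad}
e^{-i\beta}h=e^{i\beta}\big(\varrho^2-e^{2i(\phi-\beta)}\ell^2\big)=e^{i\beta}(\varrho^2-\ell^2)\big(1+O(a\theta)\big).
\end{equation}
Since $\cos\beta=\sin\theta\ge2\theta/\pi$, we obtain \eqref{eq:star} for small $a$.

Next, $\Gamma=e^{i\beta}(I+O(a\theta))$. Therefore, for $\fm=e^{-i\beta}$,
\[
\mathsf P_{\fm}(u)=\int_0^1\big(e^{-i\beta}h\,|\nabla_xu|^2+e^{i\beta}h^{-1}|\partial_Zu|^2\big)dZ+O(a\theta)\,\sE(u),
\]
where the implied constant is absolute. By \eqref{eq:star}, $\Re\mathsf P_{\fm}(u)\ge\frac15\theta\,\sE(u)$ for small $a$.

Finally, $|h|\le2\max\{\varrho,\ell\}^2$ and $|\nabla\fm|\le C/\varrho$, while $\nabla\fm=0$ for $\varrho<\ell$. The error coefficient in \eqref{eq:princ} is thus at most $C\max\{\varrho,\ell\}$, and this is at most $C\delta\theta$ by \eqref{eq:theta}.
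\end{proof}

From now on $a$ and $\delta$ are fixed. The next lemma says that $\cN$ depends very little on the inner part of the contour. We denote by $\cN^s$ the form obtained by restricting the contour to $\{s\le\varrho\le\delta\}$, with a Dirichlet condition on $\{\varrho=s\}$.

\begin{lem}\label{l:agmon}
Let $s>0$ satisfy $2\ell\le s\le\delta/4$. Let $\gamma$ be a coercive contour. Assume that, for $\varrho\ge s$, it is radial and its multiplier is $e^{-i\beta}$, with margin $\theta/8$. Then
\[
\|\cN-\cN^s\|\le\frac Cs\exp\Big(-c\int_{2s}^{\delta/2}\frac{\theta(\varrho)}{\varrho^2}\,d\varrho\Big),
\]
where $C,c>0$ do not depend on $\gamma$, $g$ or $s$.
\end{lem}

\begin{proof}
Let $\Phi(\varrho)\equiv c\int_{\max\{\varrho,2s\}}^{\delta/2}\theta(t)t^{-2}dt$ for $\varrho\le\delta/2$, and $\Phi\equiv0$ for $\varrho\ge\delta/2$. Let $u$ be the solution with trace $\varphi$, let $u_0$ be the extension of $\varphi$ supported in $\{\varrho>\delta/2\}$, and set $W\equiv e^\Phi(u-u_0)\in\mathcal V_0$. Then
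\[
\fq(e^{-\Phi}W,\,e^\Phi\fm\overline W)=-\fq(u_0,\overline W).
\]
We have $|h|\,|\nabla\Phi|\le Cc\,\theta$, and $\nabla\Phi=0$ for $\varrho<2s$. By \eqref{eq:poinc}, the left-hand side differs from $\fq(W,\fm\overline W)$ by at most $Cc\int_{\varrho\ge s}\theta\,\sE(W)$. The right-hand side is bounded by $C\|\varphi\|(\int_{\varrho\ge\delta/2}\sE(W))^{1/2}$. For small $c$ we deduce $\int_{\varrho\ge s}\theta\,\sE(W)\le C\|\varphi\|^2$. By \eqref{eq:theta},
\[
\int_{s\le\varrho\le2s}\sE(u)\,dx\le Cs^{-1}e^{-2\Phi(2s)}\|\varphi\|^2 .
\]
The same bound holds for the solution $u'$ of the truncated problem with trace $\varphi'$, which we extend by zero.

Let $\chi(\varrho)$ vanish for $\varrho\le s$ and equal $1$ for $\varrho\ge2s$, with $|\chi'|\le C/s$. Then $\cN(\varphi,\varphi')=\fq(u,u')$ and, by symmetry, $\cN^s(\varphi,\varphi')=\fq(\chi u,u')$. The difference $\fq((1-\chi)u,u')$ is an integral over $\{s\le\varrho\le2s\}$. We estimate it by \eqref{eq:poinc} and the two bounds above.
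\end{proof}

\subsection{Holomorphic extensions on the two sides of the contact}

For $g\ne0$ with $|\arg g|<\pi/4$, the identity is a coercive open contour, by Lemma \ref{l:radial}(a). We denote its form by $\cN_+(g)$. It is holomorphic in $g$. We denote by $\cN_0$ the form of the identity for $g=0$.

On the other side we write $g=-\tau^2$ with $\tau=\ell e^{i\phi}$, and we let $\tau$ range over
\[
\mathcal R\equiv\big\{0<|\tau|<\ell_0,\quad\pi/2-|\arg\tau|>|\tau|^{a/2}\big\},
\]
with $\ell_0$ small. A profile on $[\ell,\delta]$ which equals $\phi$ at $\ell$ and vanishes on $[s,\delta]$ exists as soon as
\begin{equation}\label{eq:exist}
\log\frac{\pi/2}{\pi/2-|\phi|}<a\log\frac s\ell .
\end{equation}
For each fixed $s\le\delta/2$, this holds for all sufficiently small $\tau\in\mathcal R$. By \eqref{eq:hrad} and Lemma \ref{l:radial}(b), every profile with $\beta(\ell)=\phi$ defines a coercive pinched contour on $\{\ell\le\varrho\le\delta\}$. By convexity and Lemma \ref{l:cauchy}, all these contours have the same form, which we denote by $\cN_-(\tau)$. For real $\tau$ we can take $\beta=0$. Thus $\cN_+$, $\cN_0$ and $\cN_-$ are the forms of the actual gap when the parameters are real.

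\begin{lem}\label{l:holo}
The map $\cN_-\colon\mathcal R\to\mathcal B$ is holomorphic. Moreover, $\cN_+(g)\to\cN_0$ as $g\to0$, and $\cN_-(\tau)\to\cN_0$ as $\tau\to0$ in $\mathcal R$.
\end{lem}

\begin{proof}
Let $\gamma$ be a radial contour defining $\cN_-(\tau_0)$. Let $\chi(\varrho)$ be smooth, equal to $1$ near $|\tau_0|$ and to $0$ for $\varrho\ge\delta/2$. For $\tau$ near $\tau_0$, the maps $(\tau/\tau_0)^{\chi}\gamma$ are a holomorphic family of well-posed pinched contours for $-\tau^2$ on a fixed annulus. The real change of variables $x\mapsto|\tau/\tau_0|^\chi x$ turns each of them into a radial contour whose profile equals $\arg\tau$ at $|\tau|$. Here we use that the inequality defining profiles is strict. Their form is therefore $\cN_-(\tau)$, which proves holomorphy.

Now fix $s$. By \eqref{eq:exist}, for small $\tau$ we can compute $\cN_-(\tau)$ with a contour equal to the identity for $\varrho\ge s$. By Lemma \ref{l:agmon}, each of $\cN_+$, $\cN_0$, $\cN_-$ is within $Cs^{-1}e^{-c'/s}$ of the truncated form $\cN^s$ of the identity, taken at the same value of $g$. This truncated form is continuous at $g=0$. We let $g\to0$ and then $s\to0$.
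\end{proof}

\subsection{Comparison of the two extensions}

Near the imaginary $\tau$-axis both extensions are defined. We need to know that they are exponentially close on a ray at angle $\eta$ from this axis, at a rate which is \emph{much larger than} $\eta$.

\begin{prop}\label{p:close}
There exists $c_1>0$ such that, for each sufficiently small $\eta>0$,
\[
\|\cN_-(\tau)-\cN_+(-\tau^2)\|\le C_\eta\exp\big(-c_1\eta^{2/3}/|\tau|\big)
\]
for all sufficiently small $\tau$ with $|\arg\tau|=\pi/2-\eta$.
\end{prop}

\begin{proof}
By complex conjugation we may assume that $\phi=\pi/2-\eta$, so that $\arg g=-2\eta$. We fix $\eta$ and take $\ell$ small depending on $\eta$.

\emph{Step 1: a family of pinched contours.} Fix a profile $\beta_*$ on $[0,\delta]$, independent of $\ell$, with $0\le\beta_*\le\phi$ and $\beta_*=\phi$ near $0$. We may assume that $\beta_*=\phi$ on $[0,2L\ell]$. For $0\le\sigma\le\eta^{2/3}$, let $\beta_\sigma\equiv(1-\sigma/\phi)\beta_*$, which is again a profile.

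Let $q\equiv\varrho^2/\ell^2$. Choose smooth non-increasing functions $\nu$ and $\chi$ on $[1,\infty[$ such that
\[
\nu=2\text{ on }[1,3],\qquad\nu=\frac q{q-1}\text{ on }[4,\infty[,\qquad\chi=1\text{ on }[1,2],\qquad\chi=0\text{ on }[3,\infty[ .
\]
Set $\psi\equiv(1-1/q)\nu(q)$ and $M\equiv I+\chi(q)(H-I)$, and define
\[
\gamma_\sigma(x)\equiv\begin{cases}e^{i\phi}\exp(-i\sigma\psi M)\,x&\text{if }\ell\le\varrho\le2L\ell,\\ e^{i\beta_\sigma(\varrho)}x&\text{if }2\ell\le\varrho\le\delta .\end{cases}
\]
The two formulas agree on the overlap, where $\psi=1$ and $M=I$. The contour $\gamma_0$ is radial and defines $\cN_-(\tau)$.

\emph{Step 2: a positivity property.} On $\{\ell\le\varrho\le2L\ell\}$ we set
\[
h_0\equiv\varrho^2-\ell^2,\qquad V\equiv-\psi Mx,\qquad b\equiv\frac{V\cdot\nabla h_0}{h_0},\qquad S\equiv\tfrac12(DV+DV^{\mathsf T}).
\]
Both $b$ and $S$ are smooth functions of $x/\ell$. We claim that
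\begin{equation}\label{eq:pos}
S-bI\ge0 .
\end{equation}
For $q\le2$ we have $\psi=2h_0/\varrho^2$ and $M=H$. Hence
\[
S=-\psi H-4\ell^2\varrho^{-4}(Hx)(Hx)^{\mathsf T},\qquad b=-4\varrho^{-2}|Hx|^2 .
\]
It follows that $S-bI\ge\psi\,(2\varrho^{-2}|Hx|^2I-H)$, which is non-negative because $H$ is close to $I$.

For $2\le q\le4$, suppose first that $H=I$. Then $b=-2q\psi/(q-1)$, and the eigenvalues of $S$ are $-\psi$ and $-\psi-2q\psi'$. Since $\nu'\le0$, we have $2q\psi'\le2\psi/(q-1)$, and therefore $S-bI\ge\psi I>0$. By compactness, \eqref{eq:pos} persists on this range for $H$ close to $I$.

For $q\ge4$ we have $S=-I$ and $b=-2q/(q-1)$. This proves the claim.

\emph{Step 3: coercivity.} On the same annulus $\psi=O(h_0/\ell^2)$. Expanding in $\sigma$, we find
\[
h=e^{2i\phi}h_0\big(1+i\sigma b+O(\sigma^2)\big),\qquad(\Gamma^{\mathsf T}\Gamma)^{-1}=e^{-2i\phi}\big(I-2i\sigma S+O(\sigma^2)\big),
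\]
with constants independent of $\ell$ and $\eta$. In particular, $\gamma_\sigma$ is a pinched contour. With $\fm_1\equiv e^{3i\phi}(1+2i\sigma b)\,h_0/(h\det\Gamma)$ we obtain
\[
\mathsf P_{\fm_1}(u)=\int_0^1\Big(e^{i\phi}h_0\,\nabla_xu\cdot\big(I-2i\sigma(S-bI)\big)\nabla_x\bar u+e^{-i\phi}h_0^{-1}|\partial_Zu|^2\Big)dZ+O(\sigma^2)\,\sE(u).
\]
Now $\Re e^{\pm i\phi}=\sin\eta$, $\Re(-ie^{i\phi})>0$ and $\sigma^2\le\eta^{4/3}$. Thus \eqref{eq:pos} gives $\Re\mathsf P_{\fm_1}(u)\ge\frac12\eta\,\sE(u)$ for small $\eta$.

For $\varrho\ge L\ell$, the multiplier $e^{-i\beta_\sigma}$ has margin $\theta/8\ge\eta/8$, by Lemma \ref{l:radial}(c). On $\{L\ell\le\varrho\le2L\ell\}$ we pass from $\fm_1$ to $e^{-i\beta_\sigma}$ by a convex combination, with a weight depending on $\varrho/\ell$. Since $\mathsf P_{\fm}$ is linear in $\fm$, the resulting multiplier satisfies $\Re\mathsf P_{\fm}(u)\ge\frac18\eta\,\sE(u)$ for $\varrho\le2L\ell$. In this region the error coefficient in \eqref{eq:princ} is $O(\ell)$. Hence all the $\gamma_\sigma$ are coercive for small $\ell$. By Lemma \ref{l:cauchy}, they all have the form $\cN_-(\tau)$.

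\emph{Step 4: conclusion.} We take $\sigma=\eta^{2/3}$. For $0\le t\le1$, the profile $t\beta_\sigma$ satisfies
\[
\theta\ge\eta+\sigma\ge4\eta=2|\arg g| .
\]
By Lemma \ref{l:radial}(a), it defines a coercive \emph{open} contour for $g$. By Lemma \ref{l:cauchy}, the open contour with profile $\beta_\sigma$ has the form $\cN_+(g)$. This contour coincides with $\gamma_\sigma$ for $\varrho\ge s\equiv2L\ell$, so the two have the same truncated form $\cN^s$. Applying Lemma \ref{l:agmon} to both, we obtain
\[
\|\cN_-(\tau)-\cN_+(g)\|\le C\ell^{-1}\exp\Big(-c\,\sigma\Big(\frac1{4L\ell}-\frac2\delta\Big)\Big).
\]
The statement follows with $c_1=c/(8L)$.
\end{proof}

\section{Passage through the contact. Proof of Theorem \ref{t:contact}}\label{s:contact}

\subsection{The discriminant as a function of the Dirichlet-to-Neumann form}

Let $O_g$ be the part of $\Omega\setminus B_g$ which lies outside the closure of the gap. On $\overline{O_0}$ the sphere and $\partial\Omega$ are a positive distance apart. We can therefore choose a Lipschitz function $\omega$ on $\overline{O_0}$ which equals $1$ on the sphere, equals $Z$ near the interface $\{Q(w)=\delta^2\}$, and vanishes on $\partial\Omega$ and outside a small neighborhood of $B_0$. For small real $g$, the map $x\mapsto x+g\,\omega(x)e_3$ is bi-Lipschitz from $O_0$ onto $O_g$ and preserves the coordinates $(w,Z)$ on the interface.

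We pull back the form $\int_{O_g}(\nabla u\cdot\nabla v-\zeta uv)$ by this map. We obtain a form $\mathfrak p_g$, holomorphic in $g$ near $0$, on the space $\mathcal W$ of restrictions to $O_0$ of the functions in $H^1_0(\Omega\setminus B_0)$. Given $\cN\in\mathcal B$, we consider the problem
\begin{equation}\label{eq:outer}
u\in\mathcal W,\qquad\mathfrak p_g(u,v)+\cN(u,v)=\int_{O_0}Fv\,dx\quad\text{for all }v\in\mathcal W,
\end{equation}
where $\cN$ acts on the traces. Suppose that $g$ is real, that $\cN$ is the form of the actual gap, and that $F$ is supported where $\omega=0$. Then \eqref{eq:outer} is the resolvent equation of $\Omega\setminus B_g$, after elimination of the unknown in the gap.

Since $r$ is small, Lemma \ref{l:cap} shows that $\mathcal C$ does not meet the spectrum of $\Omega\setminus B_0$. Hence the operator in \eqref{eq:outer} is invertible for all $\zeta\in\mathcal C$ at $(g,\cN)=(0,\cN_0)$. It remains invertible near this point of $\C\times\mathcal B$, with a holomorphic inverse.

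The $m$ eigenfunctions of the connected set $\Omega\setminus B_0$ associated with the interior of $\mathcal C$ are analytic, so they are linearly independent on every open subset. We can thus choose $F_1,\dots,F_m$, supported where $\omega=0$, such that $C_0=I$ for $K=B_0$. Replacing $R_K(\zeta)F_j$ in \eqref{eq:C} by the solution of \eqref{eq:outer} with $F=F_j$, we define
\[
\mathcal F(g,\cN)\equiv\operatorname{disc}(C_0^{-1}C_1).
\]
This function is holomorphic, hence bounded and Lipschitz, in a neighborhood of $(0,\cN_0)$. By \eqref{eq:disc} and Lemma \ref{l:holo},
\[
\cD(B_g)=\mathcal F(g,\cN_+(g)),\qquad\cD(B_{-\tau^2})=\mathcal F(-\tau^2,\cN_-(\tau))
\]
for small $g>0$ and small $\tau>0$.

\subsection{The uniqueness argument}

We use the following form of the Phragm\'en--Lindel\"of Theorem \cite[\S5.6]{Ti}. Consider a sector of opening less than $\pi$, possibly with a disk around the vertex removed. A holomorphic function of exponential type in this set which is bounded on its boundary is bounded.

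Assume that $\cD(B_g)=0$ for small $g>0$. Then $\mathcal F(g,\cN_+(g))=0$ for all small $g$ with $|\arg g|<\pi/4$. We set
\[
D(\xi)\equiv\mathcal F\big(-\xi^{-2},\cN_-(1/\xi)\big)\qquad\text{for }1/\xi\in\mathcal R .
\]
By Lemma \ref{l:holo}, $D$ is holomorphic and bounded if $\ell_0$ is small. Since $\mathcal F$ is Lipschitz, Proposition \ref{p:close} gives
\[
D(\xi)=O\big(\exp(-c_1\eta^{2/3}|\xi|)\big)\qquad\text{as }\xi\to\infty\text{ with }|\arg\xi|=\pi/2-\eta .
\]
Given $A>0$, we choose $\eta$ so small that $A\sin\eta<c_1\eta^{2/3}$. Then $D(\xi)e^{A\xi}$ is bounded on these two rays, and hence between them for large $|\xi|$. Consequently,
\begin{equation}\label{eq:super}
D(\xi)=O(e^{-A\xi})\quad\text{as }\xi\to+\infty,\qquad\text{for every }A>0 .
\end{equation}

Now let $\xi(t)\equiv t+t^{1-a/4}$ for $\Re t\ge R$. We have $|\xi(t)|\sim|t|$ and $\Re\xi(t)\ge\sin(\pi a/8)\,|t|^{1-a/4}$. Thus $1/\xi(t)\in\mathcal R$ if $R$ is large, and $G(t)\equiv D(\xi(t))$ is bounded and holomorphic in this half-plane. By \eqref{eq:super}, the function $G(t)e^{A(t-R)}$ is bounded on $[R,\infty[$. It is also bounded on the line $\Re t=R$, hence in the two quadrants. The maximum principle for bounded functions in a half-plane yields
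\[
|G(t)|\le e^{-A(\Re t-R)}\sup|G| .
\]
Letting $A\to\infty$, we find $G=0$. Hence $D(\xi)=0$ for large real $\xi$, which proves Theorem \ref{t:contact}.\qed

\section{Connection with the order of vanishing: elongated caps}\label{s:caps}

We now prove Proposition \ref{p:caps}, in the original scale. We write $K\equiv K_{k,s}$.

\subsection{The capacity of a cap}

Each $u\in E(\lambda_N)$ extends analytically across $\partial\Omega$ near $p$, by the analytic regularity theorem of Morrey and Nirenberg \cite{MN}. For small $s$,
\begin{equation}\label{eq:capcap}
\int_K|\nabla u|^2\,dx\le\Capa(K,u)\le5\int_K|\nabla u|^2\,dx .
\end{equation}
The lower bound holds because every competitor equals $u$ on $K$. For the upper bound we use the map $(y,z)\mapsto(y,2s-2b_k(y)-z)$, which reflects $K$ in its upper face. It preserves volume, and its Lipschitz constant near $K$ is at most $2$. We take as competitor the function equal to $u$ on $K$, to the reflection of $u$ on the image of $K$, and to $0$ elsewhere. It is Lipschitz because $u=0$ on $\partial\Omega$.

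\subsection{Choice of a basis}

Let $\Psi_u(y)\equiv\partial_zu(y,f(y))$. A non-zero $u\in E(\lambda_N)$ has a finite order of vanishing $n+1\ge1$ at $p$. Its principal part $u_\#$ is a homogeneous harmonic polynomial vanishing on $\{z=0\}$. Hence $P(y)\equiv\partial_zu_\#(y,0)$ is not zero, and it is the principal part of $\Psi_u$. On $K$ we have $|y|=O(\sqrt s)$ and $|z|=O(s)$, so that
\begin{equation}\label{eq:grad}
\nabla u=(0,0,P(y))+O(s^{(n+1)/2}).
\end{equation}

We order the monomials $y_1^{n-j}y_2^j$ lexicographically in $(n,j)$. The linear map $u\mapsto\Psi_u$ is injective. By Gaussian elimination, there is a basis $u_1,\dots,u_m$ of $E(\lambda_N)$ such that the Taylor series of $\Psi_{u_i}$ begins with the monomial $y_1^{n_i-j_i}y_2^{j_i}$, and \emph{the pairs $(n_i,j_i)$ are distinct}. We denote by $P_i$ the principal part of $\Psi_{u_i}$.

\subsection{Separation of the branches}

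Let $A_l\equiv(2/(\kappa_l+k))^{1/2}$ for $l=1,2$. By (A2), $\alpha\equiv A_2/A_1\to0$ as $k\downarrow-\kappa_1$. In the variables $y=\sqrt s\,(A_1\xi_1,A_2\xi_2)$, the thickness of $K$ is $s\,(1-|\xi|^2+o(1))_+$ as $s\to0$, and
\[
P_i(y)=(\sqrt sA_1)^{n_i}\alpha^{j_i}\big(\xi_1^{n_i-j_i}\xi_2^{j_i}+O(\alpha)\big).
\]
Together with \eqref{eq:grad}, this gives
\[
\int_K\nabla u_i\cdot\nabla u_{i'}\,dx=d_id_{i'}\big(\mathcal M_{ii'}+O(\alpha)+o(1)\big),\qquad d_i\equiv s\sqrt{A_1A_2}\,(\sqrt sA_1)^{n_i}\alpha^{j_i}.
\]
Here $o(1)$ refers to $s\to0$ with $k$ fixed, and $\mathcal M$ is the Gram matrix of the monomials $\xi_1^{n_i-j_i}\xi_2^{j_i}$ for the weight $(1-|\xi|^2)_+$. These monomials are distinct, so $\mathcal M$ is positive definite.

We take $\alpha$ small and then $s$ small. By \eqref{eq:capcap} and the min-max principle, the eigenvalues $\mu_i$ of Lemma \ref{l:cap} are comparable to the numbers $d_i^2$ arranged in increasing order, with constants depending only on the basis.

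Let $i\ne i'$. If $n_i=n_{i'}$, the ratio of the larger to the smaller of $d_i,d_{i'}$ is at least $1/\alpha$. If $n_i\ne n_{i'}$, this ratio tends to infinity as $s\to0$. We can therefore ensure that $\mu_{i+1}>4\mu_i$ for all $i$. By Lemma \ref{l:cap}, the $m$ perturbed eigenvalues are distinct.\qed

\section{Proof of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:split}]
(i) We claim that at least one of the functions $\cD_n$ of Lemma \ref{l:series} does not vanish identically. Suppose the contrary. Concentric balls in $\Omega$ form a regular family. By Lemma \ref{l:reg}, we then have $\cD(B(P,\eps))=0$ for every ball contained in $\Omega$ with $\eps<r_0/2$.

Let $r$ be any sufficiently small radius. Then $\cD(B_g)=0$ for small $g>0$. By Theorem \ref{t:contact}, the same holds for $g<0$ close to $0$. For $-2r<g<0$, the function
\[
y\mapsto|y|^2+(f(y)-r-g)^2
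\]
is strictly convex on $\{|y|\le3r\}$, and its only critical value is $(r+g)^2<r^2$. Hence $\partial B_g$ meets $\partial\Omega$ transversally, and $\{B_g\}_{-2r<g<0}$ is a regular family. By Lemma \ref{l:reg}, $\cD(B_g)=0$ on this whole interval.

For small $s>0$ we have $B_{s-2r}\cap\overline\Omega=K_{1/r,s}$. Letting $r$ vary, we obtain a large number $k_1$ such that $\cD(K_{k,s})=0$ for all $k\in\,]k_1,2k_1[$ and all small $s$.

Let $k_0\in\,]-\kappa_1,k_1[$ be a value for which Proposition \ref{p:caps} applies. For $k$ in a neighborhood of $[k_0,2k_1]$, the functions $f+b_k$ are uniformly strictly convex near their minimum point $0$. Thus, for small fixed $s$, the caps $K_{k,s}$ form a regular family in $k$, of diameter less than $r_0$. Lemma \ref{l:reg} gives $\cD(K_{k_0,s})=0$, which contradicts Proposition \ref{p:caps}. The claim is proved.

Let $n$ be the smallest index such that $\cD_n$ does not vanish identically, and let $\mathcal Z_N\equiv\{\cD_n=0\}$. For $P\notin\mathcal Z_N$ we have $\cD(B(P,\eps))\sim\cD_n(P)\eps^n\ne0$ as $\eps\to0^+$.

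(ii) Suppose that $\Omega\setminus B(P,\eps)$ has a multiple eigenvalue for uncountably many $\eps$. Countably many local branches from Lemma \ref{l:reg} describe all the eigenvalues, so two of them coincide on an interval. We obtain a real-analytic function $\lambda(\eps)$ which is a multiple eigenvalue throughout this interval.

On a one-sided neighborhood of each point, $\lambda(\eps)$ equals one of the non-decreasing functions $\lambda_j(\Omega\setminus B(P,\eps))$. Hence it is non-decreasing, and it has a finite limit at the left endpoint of the interval. If this endpoint is positive, we apply Lemma \ref{l:reg} there. Two of the finitely many local branches must agree with $\lambda(\eps)$, which therefore extends further to the left as a multiple eigenvalue.

It follows that $\lambda(\eps)$ extends to an interval $]0,\eps_1[$. As $\eps\to0$ it converges to an eigenvalue of $\Omega$. This contradicts (i), applied to that eigenvalue.
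\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A compact connected surface in $\R^3$ whose points are all umbilic is a sphere. If $\Omega$ is not a ball, (A1) and (A2) therefore hold at some point. Each set $\mathcal Z_N$ has measure zero, so Theorem \ref{t:split} shows that (i) implies (iii). Clearly (iii) implies (ii).

Finally, as observed in \cite{AGL}, if $\Omega$ is a ball then $\Omega\setminus B(P,\eps)$ is invariant under the rotations around an axis. Some eigenfunction is not invariant under these rotations, and the corresponding eigenvalue is multiple. Hence (ii) implies (i).
\end{proof}

\appendix

\section{Spectral shifts and capacity}\label{a:cap}

We prove Lemma \ref{l:cap}. We endow $H^1_0(\Omega)$ with the Dirichlet scalar product. Let $G$ be the compact positive operator defined by $(Gu,v)=\int_\Omega uv$. Let $P_K$ be the orthogonal projection onto the orthogonal complement of $H^1_0(\Omega\setminus K)$, so that $\Capa(K,u)=\|P_Ku\|^2$. The numbers $1/\lambda_j(\Omega\setminus K)$ are the positive eigenvalues of $(I-P_K)G(I-P_K)$, and hence those of
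\[
G^{1/2}(I-P_K)G^{1/2}=G-W,\qquad W\equiv G^{1/2}P_KG^{1/2}\ge0 .
\]
For $u\in C_c^\infty(\Omega)$, a cut-off at scale $\operatorname{diam}K$ gives $\Capa(K,u)\le C_u\operatorname{diam}K$. Since $G^{1/2}$ is compact, $\|W\|\to0$ as $\operatorname{diam}K\to0$. This proves the first assertion.

Let $\Pi$ be the orthogonal projection onto $E(\lambda_N)$ and $\Pi'\equiv I-\Pi$. The inequality $2|(Wu,v)|\le\frac12(Wu,u)+2(Wv,v)$ gives
\[
G-\tfrac32\Pi W\Pi-3\Pi'W\Pi'\ \le\ G-W\ \le\ G-\tfrac12\Pi W\Pi+\Pi'W\Pi' .
\]
The two outer operators commute with $\Pi$. For small $\|W\|$, their eigenvalues of ranks $N,\dots,N+m-1$, in decreasing order, are those of their restrictions to $E(\lambda_N)$. On this space $G=1/\lambda_N$, and $\Pi W\Pi$ has the eigenvalues $\mu_i/\lambda_N^2$. By the min-max principle,
\[
\frac{\mu_i}{2\lambda_N^2}\le\frac1{\lambda_N}-\frac1{\lambda_{N+i-1}(\Omega\setminus K)}\le\frac{3\mu_i}{2\lambda_N^2}.
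\]
The second assertion follows once $\lambda_{N+m-1}(\Omega\setminus K)\le\frac43\lambda_N$.\qed

\section{Analytic dependence on the hole}\label{a:an}

\begin{proof}[Proof of Lemma \ref{l:reg}]
If $U$ meets $\partial\Omega$, we first flatten the boundary by $(y,z)\mapsto(y,z-f(y))$. Let $S\equiv\{\Theta(t_0,\cdot)=0\}\cap\overline\Omega$. By transversality and a partition of unity, there is a smooth vector field $X$ near $S$, tangent to the flattened boundary, with $X\cdot\nabla_x\Theta>0$. The analytic Implicit Function Theorem gives a function $\varsigma(t,x)$, analytic in $t$ with values in $C^1$, such that
\[
\Theta\big(t,x+\varsigma(t,x)X(x)\big)=\Theta(t_0,x),\qquad\varsigma(t_0,\cdot)=0 .
\]
Let $\chi$ be a cut-off function equal to $1$ near $S$. For $t$ near $t_0$, the map $x\mapsto x+\chi\varsigma X$ is a diffeomorphism from $\Omega\setminus K_{t_0}$ onto $\Omega\setminus K_t$.

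We pull back the Dirichlet form and the $L^2$ form. We obtain analytic families of self-adjoint operators $\mathsf A_t$ and $\mathsf B_t$ on $H^1_0(\Omega\setminus K_{t_0})$, with $\mathsf A_t$ positive and invertible and $\mathsf B_t$ compact. The inverses of the eigenvalues of $\Omega\setminus K_t$ are the eigenvalues of $\mathsf A_t^{-1/2}\mathsf B_t\mathsf A_t^{-1/2}$. By Rellich's Theorem, the isolated eigenvalues of finite multiplicity of an analytic self-adjoint family are locally given by analytic functions \cite[Chapter VII, \S3]{Ka}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:series}]
For $\zeta\in\mathcal C$, the resolvent $R(\zeta)$ of $\Omega$ has the kernel
\[
\frac{\cos(\sqrt\zeta\,|x-x'|)}{4\pi|x-x'|}+\Upsilon_\zeta(x,x').
\]
The function $\Upsilon_\zeta$ solves $(\Delta_x+\Delta_{x'}+2\zeta)\Upsilon_\zeta=0$, so it is real-analytic in $\Omega\times\Omega$, uniformly in $\zeta$. Let $\mathcal S\colon H^{-1/2}(\mathbb S^2)\to H^{1/2}(\mathbb S^2)$ be the operator with kernel
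\[
\frac{\cos(\sqrt\zeta\,\eps|\omega-\omega'|)}{4\pi|\omega-\omega'|}+\eps\,\Upsilon_\zeta(P+\eps\omega,P+\eps\omega').
\]
It is analytic in $(P,\eps)$ near $\Omega\times\{0\}$. At $\eps=0$ it is the harmonic single layer operator of the unit sphere, which is invertible.

In \eqref{eq:C} we take for $F_1,\dots,F_m$ an orthonormal basis of $E(\lambda_N)$, so that $R(\zeta)F_j=F_j/(\lambda_N-\zeta)$. The resolvent $\tilde R(\zeta)$ of $\Omega\setminus\partial B(P,\eps)$ is obtained by subtracting from $R(\zeta)F_j$ the single layer potential which has the same values on the sphere. This gives
\[
\int_\Omega(\tilde R(\zeta)F_j)F_{j'}\,dx=\frac{\delta_{jj'}}{\lambda_N-\zeta}-\frac{\eps}{(\lambda_N-\zeta)^2}\big\langle\mathcal S^{-1}F_j(P+\eps\,\cdot),\,F_{j'}(P+\eps\,\cdot)\big\rangle .
\]
For small $\eps$ the interior of the ball has no eigenvalue on or inside $\mathcal C$, so it does not contribute to the contour integrals. Hence $C_0$ and $C_1$ extend analytically to a neighborhood of $\Omega\times\{0\}$, with $C_0=I$ at $\eps=0$. We conclude by \eqref{eq:disc}.
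\end{proof}

\end{document}
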